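\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\od}{\stackrel{\mathrm{def}}{=}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{On the number of copies needed for a joint measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quantum measurements that cannot be performed together on one copy of a state can be performed together on several. The number of copies needed by each subfamily of a given family is a monotone and subadditive set function, and an abstract function of this kind is known as a {\it compatibility stack}. Carmeli, Heinosaari, Reitzner, Schultz and Toigo realized the stacks on three vertices by quantum measurements and left the general case open. Here we prove that every compatibility stack is realized by measurements on a finite-dimensional Hilbert space. The proof takes a construction that Cruz, Giusti, Itskov and Kronholm used to realize convex codes and turns it into an arrangement of linear subspaces on determinantal hypersurfaces. Finally, we show that the realization can be made stable under small perturbations.
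\end{abstract}

\maketitle

\section{Introduction.}

Quantum theory limits what can be learned from a single copy of a system. A measurement on a finite-dimensional Hilbert space $H$ is described by a POVM\footnote{A {\it POVM} with finite outcome set $\Omega$ is a family of positive semidefinite operators $M(a)$, $a\in\Omega$, whose sum is the identity $I$. A {\it state} is a positive semidefinite operator of trace one.} $M$, which returns the outcome $a$ with probability $\tr(\rho M(a))$ in the state $\rho$. Consider a family $\M=(M_1,\dots,M_n)$ of POVMs with outcome sets $\Omega_i$, indexed by $[n]\od\{1,\dots,n\}$. A non-empty subset $\sigma\subseteq[n]$ is {\it $k$-compatible} if one measurement on $k$ copies of an unknown state produces a correctly distributed outcome for every $M_i$ with $i\in\sigma$. That is, there is a POVM $G$ on $H^{\otimes k}$ with outcome set $\prod_{i\in\sigma}\Omega_i$ such that
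\begin{equation}\label{eq:kcomp}
\sum_{y:\,y_i=a}\tr\big(\rho^{\otimes k}G(y)\big)=\tr\big(\rho M_i(a)\big)
\end{equation}
for all $i\in\sigma$, all $a\in\Omega_i$ and all states $\rho$. The case $k=1$ is ordinary joint measurability. The family thus has an {\it index of incompatibility}
\[
\ind_\M(\sigma)\od\min\{k\geq 1 \;|\; \sigma \text{ is $k$-compatible}\},\qquad \ind_\M(\varnothing)\od 0 .
\]
These notions, and the following definition, are due to Carmeli, Heinosaari, Reitzner, Schultz and Toigo \cite{CHRST}.

\begin{definition}\label{def:stack}
A {\it compatibility stack}\footnote{In \cite{CHRST} a stack is given as a list of hypergraphs with edge sets $E_1,\dots,E_n$. Each is closed under taking non-empty subsets, $E_1$ contains the singletons, $E_n$ contains $[n]$, and the union of an edge of $E_k$ with an edge of $E_l$ is an edge of $E_{k+l}$. The two descriptions are related by $E_k=\{\sigma\neq\varnothing \,|\, \iota(\sigma)\leq k\}$.} on $n$ vertices is a function $\iota\colon 2^{[n]}\to\ZZ_{\geq0}$ with $\iota(\varnothing)=0$ and $\iota(\{i\})=1$ for all $i$, such that
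\[
\iota(\sigma)\leq\iota(\sigma\cup\tau)\leq\iota(\sigma)+\iota(\tau)\qquad\text{for all }\sigma,\tau\subseteq[n].
\]
A family $\M$ of POVMs is a {\it quantum realization} of $\iota$ if $\ind_\M=\iota$.
\end{definition}

For example, for every $n\geq5$ there is a stack whose value depends only on cardinality:
\begin{equation}\label{eq:example}
\begin{array}{c|cccc}
|\sigma| & \ 1\ & \ 2,\dots,n-2\ & \ n-1\ & \ n\ \\ \hline
\iota(\sigma) & 1 & 2 & 3 & 4
\end{array}
\end{equation}
It asks for pairwise incompatible measurements, any $n-2$ of which can be performed with two copies, although all $n$ cannot be performed with three.

The index of any family is a stack, for reasons that have nothing to do with quantum theory (Lemma \ref{lem:isstack}). Does quantum theory impose any further relation among the numbers $\ind_\M(\sigma)$? Equivalently, does every compatibility stack have a quantum realization?

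\medskip

For a single copy the corresponding question is settled. Heunen, Fritz and Reyes \cite{HFR} realized every graph as the compatibility relation of projective measurements. Kunjwal, Heunen and Fritz \cite{KHF} then showed that the $1$-compatible subsets of a family of POVMs can form an arbitrary simplicial complex; realizations with additional properties were studied in \cite{AK,YAK}. These results prescribe only the sets on which $\iota=1$. The proof in \cite{KHF} takes a direct sum over the minimal incompatible sets. It does not carry over to several copies, since copies of a mixed state may fall into different summands.

For several copies, Carmeli et al.\ \cite{CHRST} realized all stacks on three vertices and left the general problem open. Later work has examined particular families, such as spin observables measured on two qubits \cite{Agarwal}, but we know of no earlier solution for any $n\geq4$. Our main result solves the problem for all $n$.

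\begin{theorem}\label{t:main}
Every compatibility stack has a quantum realization. For a stack on $n$ vertices, one can use POVMs with $2^{O(n^2)}$ outcomes on a Hilbert space of dimension $2^{O(n^3)}$.
\end{theorem}

The proof passes through an algebraic statement, in which the number of copies is replaced by the degree of a form\footnote{A {\it form} is a homogeneous polynomial.}. Let $V$ be a finite-dimensional complex vector space with a distinguished vector $e$, and let $Y$ be a finite set. An {\it arrangement} is a family of linear subspaces $W_{i,a}\subset V$, indexed by $i\in[n]$ and $a\in Y$, none of which contains $e$. For a tuple $y\in Y^\sigma$ we write $\deg(y)$ for the least degree of a form that vanishes on $\bigcup_{i\in\sigma}W_{i,y_i}$ but not at $e$.

\begin{theorem}\label{t:arr}
For every compatibility stack $\iota$ there is an arrangement such that, for each non-empty $\sigma\subseteq[n]$,
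\begin{itemize}
\item[(i)] $\deg(y)\geq\iota(\sigma)$ for all $y\in Y^\sigma$;
\item[(ii)] there are tuples $y^b\in Y^\sigma$, indexed by $b\in Y$, such that $\deg(y^b)=\iota(\sigma)$ and $b\mapsto y^b_i$ is a bijection of $Y$ for each $i\in\sigma$.
\end{itemize}
One can take $8n^4\leq|Y|\leq2^{O(n^2)}$ and $\dim V\leq n^22^n|Y|$.
\end{theorem}

Our starting point is the idea by which Cruz, Giusti, Itskov and Kronholm \cite{CGIK} realized max intersection-complete codes by convex sets. Each maximal codeword is given its own vertex of a simplex, and the $i$-th set is built from the vertices whose codewords contain $i$. The same construction also records how many maximal codewords are needed to cover a given set (Section \ref{sec:potential}). To reach all stacks, we replace each vertex by a space of square matrices, and we remove the short cycles from the incidence relation between indices and codewords.

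Finally, we show that no fine tuning is required: a realization can be chosen so that all nearby families realize the same stack (Theorem \ref{t:nondeg}). We do not know whether two outcomes always suffice, or whether the dimension can be bounded independently of $n$.

\section{Compatibility stacks.}

We first recall from \cite{CHRST} why the conditions of Definition \ref{def:stack} are necessary.

\begin{lemma}\label{lem:isstack}
For every family $\M$, the function $\ind_\M$ is a compatibility stack.
\end{lemma}

\begin{proof}
A single POVM needs one copy. Discarding outcomes shows that a non-empty subset of a $k$-compatible set is $k$-compatible. If $G$ serves $\sigma$ with $k$ copies and $G'$ serves $\tau$ with $l$ copies, then $G\otimes G'$ serves $\sigma\cup\tau$ with $k+l$ copies, once the duplicate outcomes are discarded.
\end{proof}

\subsection{Polynomial obstructions to compatibility.}

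All our lower bounds come from outcomes that have probability zero. Suppose that each $M_i$ has the outcome set $Y\cup\{*\}$, where $*$ is an extra symbol that may be read as a failure to respond. Inner products are linear in the second argument.

\begin{lemma}\label{lem:obstruction}
Let $s\in H$ be a unit vector with $\sum_{i\in\sigma}\langle s,M_i(*)s\rangle<1$. If $\sigma$ is $k$-compatible, then for some $y\in Y^\sigma$ there is a form of degree $k$ on $H$ that vanishes on $\bigcup_{i\in\sigma}\ker M_i(y_i)$ but not at $s$.
\end{lemma}

\begin{proof}
Let $G$ satisfy \eqref{eq:kcomp}, and apply it to $s^{\otimes k}$. By the union bound, the probability that some entry of the outcome is $*$ is less than one. Hence $\langle s^{\otimes k},G(y)s^{\otimes k}\rangle>0$ for some $y\in Y^\sigma$. If $i\in\sigma$ and $w$ is a unit vector in $\ker M_i(y_i)$, then \eqref{eq:kcomp} gives
\[
0\leq\langle w^{\otimes k},G(y)w^{\otimes k}\rangle\leq\langle w,M_i(y_i)w\rangle=0 .
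\]
Since $G(y)$ is positive semidefinite, $G(y)w^{\otimes k}=0$. The form $h\mapsto\langle s^{\otimes k},G(y)h^{\otimes k}\rangle$ therefore has the required properties.
\end{proof}

\noindent For $k=1$, arguments of this type are familiar from the study of measurements with losses \cite{SC}.

\subsection{Does the potential cover suffice?}\label{sec:potential}

Let $\sigma_1,\dots,\sigma_r$ be the facets of a simplicial complex with vertex set $[n]$, and let $f_1,\dots,f_r$ be linearly independent vectors. The {\it potential cover} of these codewords \cite[Section 5.5]{CGIK} consists of the simplices $\conv\{f_t \,|\, i\in\sigma_t\}$, one for each $i\in[n]$. It is the closed counterpart of the open realization in \cite[Section 4]{CGIK}. The simplices indexed by $\sigma$ have a common point exactly when $\sigma$ lies in a facet.

Let us regard $f_1,\dots,f_r$ as the coordinate functions on $\CC^r$. The common zero set of the $i$-th simplex is then
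\begin{equation}\label{eq:potential}
W_i=\{x\in\CC^r \;|\; x_t=0\text{ whenever }i\in\sigma_t\}.
\end{equation}

\begin{lemma}\label{lem:potential}
The least degree of a form that vanishes on $\bigcup_{i\in\sigma}W_i$ but not at $(1,\dots,1)$ equals the least number of facets that cover $\sigma$.
\end{lemma}

\begin{proof}
A form vanishes on $W_i$ if and only if each of its monomials contains a variable $x_t$ with $i\in\sigma_t$. Thus every monomial of a form vanishing on the union yields a cover of $\sigma$. Conversely, every cover yields a monomial that vanishes on the union.
\end{proof}

\noindent This computation is also known in cryptography, as the criterion for multiplying secrets in the replicated sharing scheme \cite{ISN,BIW}.

Covering numbers do not exhaust the stacks. In \eqref{eq:example} the sets with $\iota=1$ are the singletons, so the covering number of $\sigma$ is $|\sigma|$. What is missing is a way to make many subspaces lie on a hypersurface of degree $c$ without placing any two of them in a hyperplane that avoids $e$. In Section \ref{sec:arr} this is done by a $c\times c$ determinant.

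\subsection{Non-degenerate realizations.}

The POVMs that we construct have prescribed kernels, which no experiment could reproduce exactly. This is not an essential feature.

\begin{definition}
A family $\M$ is {\it non-degenerate} if all the operators $M_i(a)$ are invertible, and every family of POVMs sufficiently close to $\M$, on the same space and with the same outcomes, has the same index of incompatibility.
\end{definition}

\begin{theorem}\label{t:nondeg}
Every compatibility stack has a non-degenerate quantum realization that satisfies the bounds of Theorem \ref{t:main}.
\end{theorem}

\noindent We deduce this from Theorem \ref{t:main} in the Appendix (Section \ref{app:nondeg}).

\section{Every stack arises from a subspace arrangement.}\label{sec:arr}

We need two combinatorial lemmas. The first provides a finite group with no short relations.

\begin{lemma}\label{lem:group}
There are a finite group $Y$ with $8n^4\leq|Y|\leq2^{O(n^2)}$ and elements $g_{\tau,i}\in Y$, one for each pair $i\in\tau\subseteq[n]$, such that no non-empty reduced word of length at most $2n$ in the letters $g_{\tau,i}^{\pm1}$ equals the identity.
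\end{lemma}

The second concerns minimal violations of Hall's condition in a forest.

\begin{lemma}\label{lem:forest}
Consider a finite bipartite forest with vertex classes $A$ and $\mathcal B$, in which each $\beta\in\mathcal B$ has a weight $k_\beta\in\ZZ_{\geq0}$. For $B\subseteq A$, let $k(B)$ be the total weight of the vertices that have a neighbor in $B$. If $B$ is inclusion-minimal subject to $|B|>k(B)$, then every $\beta\in\mathcal B$ has at most $k_\beta+1$ neighbors in $B$.
\end{lemma}

\noindent The proofs are in Sections \ref{app:group} and \ref{app:forest}.

\medskip

Fix a stack $\iota$, and take $Y$ from Lemma \ref{lem:group}. A {\it label} is a pair $(i,a)\in[n]\times Y$. A {\it block} is a pair $\beta=(\tau,b)$ with $\varnothing\neq\tau\subseteq[n]$ and $b\in Y$, and its {\it cost} is $c_\beta\od\iota(\tau)$. Note that $1\leq c_\beta\leq n$. Let $\Gamma$ be the bipartite graph in which the block $(\tau,b)$ is adjacent to the labels $(i,\,b\,g_{\tau,i})$, $i\in\tau$.

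\begin{lemma}\label{lem:girth}
Every cycle of $\Gamma$ contains more than $n$ labels.
\end{lemma}

\begin{proof}
Consider a cycle with labels $(i_j,a_j)$ and blocks $(\tau_j,b_j)$, where $j\in\ZZ/r$, $r\geq2$, and the $j$-th block is adjacent to the labels numbered $j$ and $j+1$. Then $a_{j+1}=a_j\,g_{\tau_j,i_j}^{-1}\,g_{\tau_j,i_{j+1}}$, so
\[
g_{\tau_1,i_1}^{-1}\,g_{\tau_1,i_2}\;g_{\tau_2,i_2}^{-1}\,g_{\tau_2,i_3}\cdots g_{\tau_r,i_r}^{-1}\,g_{\tau_r,i_1}=1 .
\]
Distinct neighbors of any vertex of $\Gamma$ have distinct first coordinates. Hence $i_j\neq i_{j+1}$ and $\tau_j\neq\tau_{j+1}$ for all $j$, and the word is reduced. By Lemma \ref{lem:group}, $2r>2n$.
\end{proof}

We now give every block its own square matrix of variables. Let
\[
V\od\bigoplus_\beta \CC^{c_\beta\times c_\beta},
\]
write its elements as $X=(X_\beta)$, and let $e$ be the tuple of identity matrices. For a block $\beta$ and $i\in[n]$, consider the column vector $v_{\beta,i}\od(1,i,i^2,\dots,i^{c_\beta-1})^{T}$. Define
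\begin{equation}\label{eq:W}
W_{i,a}\od\{X\in V \;|\; X_\beta\,v_{\beta,i}=0\text{ for every block $\beta$ adjacent to }(i,a)\}.
\end{equation}
Each label is adjacent to some block, so $e\notin W_{i,a}$. For blocks of cost one, the condition in \eqref{eq:W} is the one in \eqref{eq:potential}.

\begin{proof}[Proof of Theorem \ref{t:arr}]
There are fewer than $2^n|Y|$ blocks, so $\dim V\leq n^22^n|Y|$. Fix a non-empty $\sigma\subseteq[n]$.

To prove (i), let $y\in Y^\sigma$ and $A\od\{(i,y_i)\,|\,i\in\sigma\}$. Let $P$ be a non-zero form of degree $k$ that vanishes on $W_\lambda$ for all $\lambda\in A$. Each $W_\lambda$ is preserved when the matrices $X_\beta$ are rescaled independently. Consequently every multihomogeneous component of $P$ also vanishes on these subspaces. Passing to a non-zero component, we may assume that $P$ is homogeneous of some degree $k_\beta$ in each $X_\beta$, with $\sum_\beta k_\beta=k$.

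By Lemma \ref{lem:girth}, the labels in $A$ together with all the blocks induce a forest in $\Gamma$. We give it the weights $k_\beta$ and use the notation $k(B)$ of Lemma \ref{lem:forest}. Call a block {\it saturated} if $k_\beta\geq c_\beta$, and let $A'\subseteq A$ consist of the labels that are adjacent to no saturated block. We claim that
\begin{equation}\label{eq:hall}
|A'|\leq k(A').
\end{equation}

Suppose not, and choose $B\subseteq A'$ minimal with $|B|>k(B)$. A block $\beta$ with a neighbor in $B$ is not saturated, so by Lemma \ref{lem:forest} it has at most $k_\beta+1\leq c_\beta$ neighbors in $B$. The corresponding Vandermonde vectors $v_{\beta,i}$ are therefore linearly independent. Extend them to a basis of $\CC^{c_\beta}$, and take as new linear coordinates on $\CC^{c_\beta\times c_\beta}$ the entries of the vectors $X_\beta v$, with $v$ running through this basis. Do this for every block with a neighbor in $B$.

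For each $\lambda=(i,y_i)\in B$, the subspace $W_\lambda$ is now defined by the vanishing of a set $Z_\lambda$ of coordinates, namely the entries of $X_\beta v_{\beta,i}$ for the blocks $\beta$ adjacent to $\lambda$. The sets $Z_\lambda$ are pairwise disjoint. Since $P$ vanishes on $W_\lambda$, every monomial of $P$ contains a variable from $Z_\lambda$. On the other hand, every monomial of $P$ has total degree $k(B)$ in the variables of the blocks that have a neighbor in $B$. As $P\neq0$, we get $|B|\leq k(B)$. This contradiction proves \eqref{eq:hall}.

Every $i\in\sigma$ either lies in $\tau$ for some saturated block $(\tau,b)$, or satisfies $(i,y_i)\in A'$. Monotonicity and subadditivity of $\iota$ now give
\[
\iota(\sigma)\leq\sum_{\beta\text{ saturated}}c_\beta+|A'|\leq\sum_{\beta\text{ saturated}}k_\beta+k(A')\leq k,
\]
where the last inequality holds because $k(A')$ involves no saturated block. This proves (i).

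To prove (ii), put $y^b_i\od b\,g_{\sigma,i}$ for $b\in Y$ and $i\in\sigma$. Each map $b\mapsto y_i^b$ is a bijection. The block $\beta=(\sigma,b)$ is adjacent to all the labels $(i,y_i^b)$, so $X_\beta$ is singular whenever $X\in W_{i,y^b_i}$. Thus $\det X_\beta$ is a form of degree $\iota(\sigma)$ that vanishes on these subspaces and equals $1$ at $e$. Together with (i), this gives $\deg(y^b)=\iota(\sigma)$.
\end{proof}

\section{Every stack has a quantum realization.}\label{sec:quantum}

Lemma \ref{lem:obstruction} extracts one form from a joint measurement. Here we go in the opposite direction. This takes more work, since a joint measurement must give the right probabilities in every state.

\begin{proposition}\label{p:transfer}
Let $\iota$ be a stack on $n$ vertices, and suppose that an arrangement with $m\od|Y|\geq8n^4$ satisfies conditions (i) and (ii) of Theorem \ref{t:arr}. Then $\iota$ is realized by POVMs with $m+1$ outcomes on a Hilbert space of dimension $1+m^n(\dim V-1)$.
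\end{proposition}

The construction changes $V$ in two ways. It tilts the subspaces until they are nearly orthogonal to the distinguished vector. It also repeats a complement of that vector many times, so that each repetition affects only one outcome in $Y$ of each measurement.

Write $V=\CC e\oplus U$ and fix an inner product on $U$. Since $e\notin W_{i,a}$, there are a subspace $U_{i,a}\subseteq U$ and a linear functional $\varphi_{i,a}$ on it such that
\[
W_{i,a}=\{u+\varphi_{i,a}(u)\,e \;|\; u\in U_{i,a}\}.
\]
Our Hilbert space is the orthogonal sum
\begin{equation}\label{eq:H}
H\od\CC s\oplus\bigoplus_{x\in Y^n}U^x,
\end{equation}
where $s$ is a unit vector and each $U^x$ is a copy of $U$. We write $u^x$ for the copy of $u\in U$ in $U^x$. For $\eps\geq0$, let
\[
K^\eps_{i,a}\od\Span\{u^x+\eps\,\varphi_{i,a}(u)\,s \;|\; u\in U_{i,a},\ x\in Y^n,\ x_i=a\},
\]
and let $Q^\eps_{i,a}$ be the orthogonal projection onto $(K^\eps_{i,a})^\perp$. The subspace $K^\eps_{i,a}$ is the graph of $\eps$ times a fixed linear map $K^0_{i,a}\to\CC s$. Hence $Q^\eps_{i,a}$ depends continuously on $\eps$, and $Q^0_{i,a}s=s$.

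Put
\[
\eta\od1-\frac1{2n},\qquad \delta\od\frac1{8n^2},
\]
and define POVMs with outcome set $Y\cup\{*\}$ by
\begin{equation}\label{eq:M}
M_i(a)\od\frac{\eta}{m}\,Q^\eps_{i,a}\quad(a\in Y),\qquad M_i(*)\od I-\sum_{a\in Y}M_i(a).
\end{equation}
As in \cite{CHRST}, we use averages over the copies. For an operator $Q$ on $H$, the operator
\[
Q^{[c]}\od\frac1c\sum_{j=1}^c I^{\otimes(j-1)}\otimes Q\otimes I^{\otimes(c-j)}
\]
on $H^{\otimes c}$ satisfies $\tr(\rho^{\otimes c}Q^{[c]})=\tr(\rho Q)$ for every state $\rho$.

\begin{lemma}\label{lem:effects}
Let $\sigma\neq\varnothing$ and $c=\iota(\sigma)$, and let $y^b$ be the tuples in condition (ii). For all sufficiently small $\eps>0$ there are positive semidefinite operators $E_b$ on $H^{\otimes c}$, $b\in Y$, such that
\begin{align}
(\eta-\delta)\,E_b&\leq\eta\,\big(Q^\eps_{i,y^b_i}\big)^{[c]}\qquad\text{for all }i\in\sigma,\ b\in Y,\label{eq:dominated}\\
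\sum_{b\in Y}E_b&\geq(1-2\delta)\,m\,I.\label{eq:large}
\end{align}
\end{lemma}

\noindent The proof is in Section \ref{app:effects}. The operator $E_b$ will be used to answer for all the measurements in $\sigma$ at once. By \eqref{eq:large}, these joint answers supply almost all of the required probability, and the rest can be supplied one measurement at a time.

\begin{proof}[Proof of Proposition \ref{p:transfer}]
As $\eps\to0$, the number $\langle s,M_i(*)s\rangle$ tends to $1-\eta=1/(2n)$. Fix $\eps>0$ so small that it is less than $1/n$ for every $i$, and that Lemma \ref{lem:effects} applies to every non-empty $\sigma$. We drop $\eps$ from the notation.

We first show that $\ind_\M(\sigma)\geq\iota(\sigma)$. Suppose that $\sigma$ is $k$-compatible. Lemma \ref{lem:obstruction} gives a tuple $y\in Y^\sigma$ and a form $P$ of degree $k$ on $H$ that vanishes on $K_{i,y_i}$ for all $i\in\sigma$, with $P(s)\neq0$. Extend $y$ to a tuple $x\in Y^n$, and define a linear map $J\colon V\to H$ by $Je=s$ and $Ju=\eps^{-1}u^x$ for $u\in U$. Then $J(W_{i,y_i})\subseteq K_{i,y_i}$ for $i\in\sigma$. The form $P\circ J$ shows that $k\geq\deg(y)$, and $\deg(y)\geq\iota(\sigma)$ by (i).

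It remains to show that $\sigma$ is $c$-compatible for $c=\iota(\sigma)$. We may assume that $|\sigma|\geq2$. For $i\in\sigma$ and $b\in Y$, let $z^{i,b}\in(Y\cup\{*\})^\sigma$ be the tuple with $y^b_i$ in position $i$ and $*$ elsewhere. The tuples $y^b$ and $z^{i,b}$ are all distinct. Define
\[
G(y^b)\od\frac{\eta-\delta}{m}\,E_b,\qquad G(z^{i,b})\od\frac{\eta}{m}\,\big(Q_{i,y^b_i}\big)^{[c]}-G(y^b).
\]
These operators are positive semidefinite by \eqref{eq:dominated}. By \eqref{eq:large}, the operator $T\od\sum_bG(y^b)$ satisfies
\[
T\geq(\eta-\delta)(1-2\delta)I\geq(\eta-3\delta)I .
\]
Since $(Q_{i,a})^{[c]}\leq I$, the sum of all the operators defined so far is
\[
\sum_{i\in\sigma}\sum_{a\in Y}\frac\eta m\,(Q_{i,a})^{[c]}-(|\sigma|-1)\,T\;\leq\;\big(\eta+3\delta(|\sigma|-1)\big)I\;\leq\; I .
\]
We assign the difference between $I$ and this sum to the outcome $(*,\dots,*)$, and zero to every remaining outcome. This makes $G$ a POVM on $H^{\otimes c}$.

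Given $i\in\sigma$ and $a\in Y$, there is exactly one $b$ with $y^b_i=a$. Hence
\[
\sum_{y:\,y_i=a}G(y)=G(y^b)+G(z^{i,b})=M_i(a)^{[c]} .
\]
This gives \eqref{eq:kcomp} for every $a\in Y$. It follows for $a=*$ because the probabilities on each side sum to one.
\end{proof}

\noindent The main result is now a corollary.

\medskip

\noindent{\bf Theorem~\ref{t:main}.}
Every compatibility stack has a quantum realization. For a stack on $n$ vertices, one can use POVMs with $2^{O(n^2)}$ outcomes on a Hilbert space of dimension $2^{O(n^3)}$.

\begin{proof}
Apply Proposition \ref{p:transfer} to the arrangement of Theorem \ref{t:arr}. There are $m+1=2^{O(n^2)}$ outcomes, and the dimension is at most $n^22^nm^{n+1}=2^{O(n^3)}$.
\end{proof}

\section{Appendix: supporting proofs}

\subsection{Proof of Lemma \ref{lem:group}.}\label{app:group}

We follow the method of Margulis \cite{Margulis} for constructing graphs without short cycles.

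\begin{proof}
By a theorem of Sanov \cite{Sanov}, the matrices $R=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $L=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a free subgroup of $SL_2(\ZZ)$. Let $N=n2^{n-1}$ be the number of pairs $i\in\tau\subseteq[n]$. The conjugates
\[
R^lLR^{-l}=\begin{pmatrix}1+4l&-8l^2\\2&1-4l\end{pmatrix},\qquad l=1,\dots,N,
\]
then freely generate a free group of rank $N$. In each of these matrices and in its inverse, the absolute values in any row sum to at most $13N^2$. Thus a non-empty reduced word of length at most $2n$ in them is a matrix other than the identity, with entries of absolute value at most $(13N^2)^{2n}$. It still differs from the identity modulo $q\od(13N^2)^{2n}+2$.

Take $Y=SL_2(\ZZ/q)$, and let the $g_{\tau,i}$ be the images of the $N$ conjugates, in any order. Then $8n^4\leq q\leq|Y|\leq q^4=2^{O(n^2)}$.
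\end{proof}

\subsection{Proof of Lemma \ref{lem:forest}.}\label{app:forest}

\begin{proof}
We may assume that $\beta$ has a neighbor in $B$. Delete $\beta$ from the forest. The connected components of what remains divide $B$ into non-empty parts $B_1,\dots,B_r$. Each part contains at most one neighbor of $\beta$, since there are no cycles. It therefore suffices to show that $r\leq k_\beta+1$.

Let $d_l$ be $|B_l|$ minus the total weight of the vertices other than $\beta$ that have a neighbor in $B_l$. No vertex other than $\beta$ has neighbors in two different parts, so
\[
\sum_{l=1}^r d_l=|B|-k(B)+k_\beta\geq k_\beta+1 .
\]
The $d_l$ are integers. Hence we can select at most $k_\beta+1$ of the positive ones so that their sum is at least $k_\beta+1$. The union $B'$ of the selected parts satisfies $|B'|-k(B')\geq(k_\beta+1)-k_\beta>0$. By minimality $B'=B$, and thus $r\leq k_\beta+1$.
\end{proof}

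\subsection{Proof of Lemma \ref{lem:effects}.}\label{app:effects}

\begin{proof}
For $b\in Y$, condition (ii) gives a form $P_b$ of degree $c$ on $V$ that vanishes on $W_{i,y_i^b}$ for all $i\in\sigma$ and has $P_b(e)=1$. Define a linear map $\pi_\eps\colon H\to V$ by $\pi_\eps(s)=e$ and $\pi_\eps(u^x)=\eps u$ for all $u\in U$ and $x\in Y^n$. Then
\begin{equation}\label{eq:fold}
\pi_\eps(K^\eps_{i,a})\subseteq W_{i,a}.
\end{equation}
There is a unique symmetric tensor $p_b^\eps\in H^{\otimes c}$ such that
\[
\langle p^\eps_b,h^{\otimes c}\rangle=P_b(\pi_\eps h)\qquad\text{for all }h\in H.
\]
It depends continuously on $\eps$. Since $\pi_0h=\langle s,h\rangle e$, we have $p_b^0=s^{\otimes c}$.

Let $S$ be the orthogonal projection onto $\CC s$. Let $F_b$ be the orthogonal projection onto the sum of $\CC s$ and of those $U^x$ for which $x_i\neq y_i^b$ for all $i\in\sigma$. Define
\[
E_b^\eps\od F_b^{\otimes c}-S^{\otimes c}+|p_b^\eps\rangle\langle p_b^\eps| .
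\]
This operator is positive semidefinite because $S\leq F_b$. It is continuous in $\eps$, and $E_b^0=F_b^{\otimes c}$. We show that $E_b=E_b^\eps$ has the required properties for small $\eps$.

To prove \eqref{eq:large}, use \eqref{eq:H} to write $H^{\otimes c}$ as an orthogonal sum of tensor products, each factor being $\CC s$ or some $U^x$. On such a product, $F_b^{\otimes c}$ is zero if some factor $U^x$ has $x_i=y_i^b$ for some $i\in\sigma$, and is the identity otherwise. A factor $U^x$ and an index $i$ determine exactly one such $b$. As $c\leq n$ and $m\geq8n^4$, we obtain
\[
\sum_{b\in Y}E_b^0\geq(m-n^2)I\geq(1-\delta)\,m\,I .
\]
By continuity, \eqref{eq:large} holds for small $\eps$.

To prove \eqref{eq:dominated}, fix $i\in\sigma$ and $b\in Y$, and abbreviate
\[
K^\eps\od K^\eps_{i,y_i^b},\qquad D^\eps\od\big(Q^\eps_{i,y_i^b}\big)^{[c]} .
\]
Let $\Pi^\eps$ be the orthogonal projection onto the orthogonal complement of $(K^\eps)^{\otimes c}$. The operator $D^\eps$ is the average of $c$ commuting projections whose common kernel is $(K^\eps)^{\otimes c}$. Therefore
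\begin{equation}\label{eq:gap}
D^\eps=\Pi^\eps D^\eps\Pi^\eps\qquad\text{and}\qquad\Pi^\eps\leq c\,D^\eps .
\end{equation}

The operator $E_b^\eps$ also vanishes on $(K^\eps)^{\otimes c}$. Indeed, $K^\eps$ lies in the sum of $\CC s$ and the spaces $U^x$ with $x_i=y_i^b$. Hence $F_b$ agrees with $S$ on $K^\eps$, and $F_b^{\otimes c}$ agrees with $S^{\otimes c}$ on $(K^\eps)^{\otimes c}$. Moreover, by \eqref{eq:fold}, the tensor $p_b^\eps$ is orthogonal to $w^{\otimes c}$ for all $w\in K^\eps$. These vectors span the symmetric part of $(K^\eps)^{\otimes c}$, and $p_b^\eps$ is symmetric, so it is orthogonal to all of $(K^\eps)^{\otimes c}$.

At $\eps=0$, the range of $F_b$ is orthogonal to $K^0$. Thus $F_b\leq Q^0_{i,y_i^b}$, and so $E_b^0\leq D^0$. By continuity, $E_b^\eps-D^\eps\leq r(\eps)I$ for some numbers $r(\eps)\geq0$ that tend to zero with $\eps$. Using \eqref{eq:gap} and the previous paragraph, we get
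\[
E_b^\eps-D^\eps=\Pi^\eps\big(E_b^\eps-D^\eps\big)\Pi^\eps\leq r(\eps)\,\Pi^\eps\leq c\,r(\eps)\,D^\eps .
\]
This gives \eqref{eq:dominated} as soon as $(\eta-\delta)(1+c\,r(\eps))\leq\eta$. There are finitely many pairs $(i,b)$, so all the inequalities hold together for small $\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{t:nondeg}.}\label{app:nondeg}

\begin{proof}
Let $\M$ be the realization of $\iota$ given by \eqref{eq:M}, with common outcome set $\Omega$ of size $r$. We work in the real affine space of families $(N_i(a))_{i\in[n],a\in\Omega}$ of Hermitian operators on $H$ with $\sum_aN_i(a)=I$ for all $i$. Let $\mathcal K_{\sigma,k}$ be the set of families of POVMs for which $\sigma$ is $k$-compatible. The equations \eqref{eq:kcomp} are linear in the pair formed by the family and $G$. Hence $\mathcal K_{\sigma,k}$ is a projection of a compact convex set, and is itself compact and convex.

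Let $\mathcal T$ be the family with all operators equal to $I/r$. A family close to $\mathcal T$ has operators $I/r+D_i(a)$, where the $D_i(a)$ are small and $\sum_aD_i(a)=0$. The operators
\[
G(y)=r^{-n}I+r^{1-n}\sum_{i=1}^nD_i(y_i),\qquad y\in\Omega^n,
\]
then form a POVM with this family as its marginals. Thus $\mathcal T$ is an interior point of $\mathcal K_{[n],1}$, and hence of every $\mathcal K_{\sigma,k}$.

Consider $\M_t=(1-t)\M+t\,\mathcal T$ for $0<t<1$. All its operators are invertible. By convexity, $\M_t$ lies in the interior of $\mathcal K_{\sigma,\iota(\sigma)}$ for every non-empty $\sigma$. For small $t$ it also lies outside the finitely many closed sets $\mathcal K_{\sigma,k}$ with $1\leq k<\iota(\sigma)$, because $\M$ does. For such $t$, every family in a neighborhood of $\M_t$ realizes $\iota$.
\end{proof}

\end{document}
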